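\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bG}{{\bar\Gamma}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Mob}{\operatorname{Mob}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\GeCom}{\operatorname{GeCom}(\Gamma,d)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the geometric commensurator criterion]{A short proof of the geometric commensurator criterion for arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hao proved that a $2\frac12$-lattice of infinite index in its coarsely geometric commensurator is, modulo a finite group, either a lattice with dense commensurator in a nondiscrete totally disconnected group, or a rank-one arithmetic lattice whose orbit metric is roughly a multiple of the symmetric one. We give a short proof of this theorem and of its companion on locally symmetric metrics. The orbit metric extends, up to bounded error, to the M\"obius group of the limit set, and one elementary estimate for this extension gives finite covolume, rank one and the identification of the metric.
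\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Margulis \cite{Margulis}, arithmeticity of an irreducible lattice in a semisimple Lie group can be read off from the size of its commensurator. Farb and Weinberger \cite{FW} obtained a Riemannian version, in which the commensurator is replaced by isometries between finite covers. Hao \cite{Hao} found a coarse version for groups acting on hyperbolic spaces. The purpose of this paper is to simplify the proof of Hao's result.

Let $(X,d)$ be a good hyperbolic space with base point $o$. It need not be proper or geodesic. Let $\Gamma<\Isom(X)$ be \textbf{metrically proper}, meaning that $d(o,\gamma o)\le R$ has finitely many solutions $\gamma\in\Gamma$ for each $R$. We give $\Gamma$ the pseudometric $d(\gamma_1,\gamma_2)=d(\gamma_1o,\gamma_2o)$. The next two definitions come from \cite{Hao}. The first incorporates the standing assumptions of that paper, and its terms are recalled in Section~\ref{S:prelim}.

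\begin{defn}
We call $\Gamma$ a \textbf{$2\frac12$-lattice} when it is non-elementary, is of divergence type with critical exponent $0<\delta<\infty$, and has finite Bowen--Margulis--Sullivan measure.
\end{defn}

\begin{defn}
Consider the isomorphisms $\phi:\Gamma_1\to\Gamma_2$ between finite-index subgroups of $\Gamma$ that change $d$ by a bounded additive amount, and identify two of them if they agree on a finite-index subgroup. The classes $[\phi]$ form the \textbf{coarsely geometric commensurator} $\GeCom$. We write $[\GeCom:\Gamma]$ for the index of the subgroup given by inner automorphisms of $\Gamma$.
\end{defn}

Let $\Lambda$ be the limit set of $\Gamma$, let $N$ be the kernel of the action on $\Lambda$, and regard $\bG=\Gamma/N$ as a subgroup of $\Homeo(\Lambda)$.

\begin{mthm}[Hao]\label{T:A}
Let $\Gamma$ be a metrically proper $2\frac12$-lattice of a good hyperbolic space, with $\Lambda$ compact. Then $N$ is finite. If $[\GeCom:\Gamma]=\infty$, one of the following holds.
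\begin{enumerate}
\item $\bG$ is a lattice with dense commensurator in a nondiscrete, totally disconnected, locally compact group $L$.
\item $\bG$ is an arithmetic lattice in $\Isom(\bfH)$ for a rank-one symmetric space $\bfH$ of noncompact type, and there are $p\in\bfH$ and $\lambda>0$ with
\begin{equation}\label{E:rough}
\sup_{\gamma_1,\gamma_2\in\Gamma}\bigl|\lambda\, d(\gamma_1,\gamma_2)-d_{\bfH}(\gamma_1p,\gamma_2p)\bigr|<\infty.
\end{equation}
\end{enumerate}
\end{mthm}

The same argument proves the second theorem of \cite{Hao}. Let $H$ be the group of homeomorphisms of $\Lambda$ that preserve the measure $\mu$ on pairs defined in \eqref{E:BMS}. Let $\mathrm H_\Gamma(X)$ consist of those elements of $H$ that are induced by rough isometries of $X$.

\begin{mthm}[Hao]\label{T:B}
Let $\Gamma$ be a metrically proper $2\frac12$-lattice of a good hyperbolic space, with $\Lambda$ compact. If $\bG$ has infinite index in $\mathrm H_\Gamma(X)$, or merely in $H$, one of the following holds.
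\begin{enumerate}
\item $\bG$ is a lattice in a nondiscrete, totally disconnected, locally compact group $L$.
\item $\bG$ is a lattice in $\Isom(\bfH)$ for a rank-one symmetric space $\bfH$ of noncompact type, and \eqref{E:rough} holds for some $p\in\bfH$ and $\lambda>0$.
\end{enumerate}
\end{mthm}

\subsection{Earlier work}
We keep the plan of \cite{Hao}, which builds on Furman \cite{Furman02}: make $\bG$ a lattice in a group of M\"obius maps of $\Lambda$, determine that group, and apply Margulis's criterion. In \cite{Hao}, finite covolume is obtained by disintegration of measures. The group is determined using barycenters, the Burger--Monod decomposition \cite{BM}, a theorem on lattice envelopes \cite{BFS}, and Haettel's rigidity theorem for higher-rank lattices \cite{Haettel}. The metric is then identified through a classification of cocycles and marked length spectrum rigidity \cite{WXY}.

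None of these tools is needed here. The function $d(o,\gamma o)$ agrees, up to bounded error, with a length $|g|$ defined for all M\"obius maps $g$. On the stabilizer of two points this length is, up to bounded error, the absolute value of a homomorphism to $\bbR$. Applied to a maximal split torus, this shows at once that the rank is one and that the metric is the symmetric one. Finite covolume is an application of Fubini's theorem. We also prove that $\GeCom$ acts by M\"obius maps that rescale the Bowen--Margulis--Sullivan measure, a step used in \cite{Hao} without a separate proof. Apart from basic facts on limit sets and Lie groups, we quote only the three classical Theorems~\ref{T:PS}--\ref{T:Mar}, all of which also underlie the proof in \cite{Hao}.

Several ingredients have precedents. The alternative ``rank one or totally disconnected'' is known for isometry groups of proper geodesic hyperbolic spaces; see \cite[Theorem 21]{MMS}, \cite{Ham}, \cite[Proposition 5.10]{CCMT}, and also \cite{Furman01} for convergence groups. Lemma~\ref{L:fixed} is a form of the convergence property. The length $|g|$ is a variant of Biswas's distance between M\"obius equivalent metrics \cite{Biswas}; see also \cite{Nica}. Lemmas~\ref{L:orbit} and~\ref{L:two} are quantitative forms of the discreteness and compactness arguments in \cite[Section 3]{Hao}. The use of minimality in Lemma~\ref{L:mobius} is modelled on the Gottschalk--Hedlund theorem \cite{GH}.

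\subsection{Manifold limit sets}
The group $L$ that we construct acts faithfully and continuously on $\Lambda$. So, as observed in \cite{Hao}, alternative (2) holds in both theorems whenever $\Lambda$ is a connected manifold satisfying the Hilbert--Smith conjecture. This covers dimensions up to three \cite{MZ,Pardon}. A proof of the conjecture in all dimensions has been announced in \cite{OpenAI}; we do not use it.

\medskip
Section~\ref{S:prelim} fixes notation and states the quoted results. Section~\ref{S:lattice} proves finite covolume, and Section~\ref{S:structure} describes the closed groups of M\"obius maps containing $\bG$. The two theorems are deduced in Section~\ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

From now on $\Gamma$ is a metrically proper $2\frac12$-lattice with compact limit set. For real functions on a group, $\approx$ means that the difference is bounded.

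\subsection{Good hyperbolic spaces and limit sets}
A Gromov-hyperbolic space is \textbf{good} \cite{NS} if there is $\epsilon>0$ such that, for every base point $o$, the Gromov product $(\cdot,\cdot)_o$ extends continuously to $X\cup\partial X$ and $e^{-\epsilon(\cdot,\cdot)_o}$ is a metric on $\partial X$. Rescaling $d$ affects neither theorem, so we take $\epsilon=1$ and put
\[
\rho(x,y)=e^{-(x,y)_o}\le 1 .
\]
The \textbf{limit set} $\Lambda$ is the set of limits in $\partial X$ of sequences in $\Gamma o$, and \textbf{non-elementary} means that it has at least three points. We write $\Lambda^{(n)}$ for the set of $n$-tuples of distinct points.

We use the following standard facts about non-elementary metrically proper groups \cite[Chapters 6 and 7]{DSU}. The set $\Lambda$ has no isolated points. Every finite-index subgroup of $\Gamma$ has limit set $\Lambda$, acts minimally on it, and contains a hyperbolic element $\gamma$. Such an element has two fixed points $\gamma^\pm\in\Lambda$, and $\gamma^nx\to\gamma^+$ for all $x\ne\gamma^-$.

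\subsection{M\"obius maps and their length}
For $g\in\Homeo(\Lambda)$ and $x\neq y$ put $q_g(x,y)=\rho(gx,gy)/\rho(x,y)$. The map $g$ is \textbf{M\"obius} if it preserves cross-ratios, that is, if
\begin{equation}\label{E:cross}
q_g(x,y)\,q_g(z,w)=q_g(x,z)\,q_g(y,w)\qquad\text{on }\Lambda^{(4)}.
\end{equation}
Equivalently \cite{Sullivan,Nica}, there is a continuous $g':\Lambda\to(0,\infty)$ with
\begin{equation}\label{E:mean}
\rho(gx,gy)^2=g'(x)\,g'(y)\,\rho(x,y)^2\qquad(x,y\in\Lambda),
\end{equation}
namely $g'(x)=q_g(x,y)q_g(x,z)/q_g(y,z)$, which by \eqref{E:cross} does not depend on $y,z$. These formulas show that the M\"obius maps form a closed subgroup $\Mob$ of $\Homeo(\Lambda)$ in the uniform topology, that $g'(x)$ is continuous in $(g,x)$, and that $(gh)'(x)=g'(hx)h'(x)$.

Define the \textbf{length} of $g\in\Mob$ by
\[
|g|=\max_{x\in\Lambda}|\log g'(x)|.
\]
It is continuous, $|g^{-1}|=|g|$, and $|gh|\le|g|+|h|$. Since $g$ is $e^{|g|}$-bi-Lipschitz, the sets $\{|g|\le R\}$ are compact by the Arzel\`a--Ascoli theorem. Thus $\Mob$ is locally compact and second countable, and a subset is \textbf{bounded} in length exactly when it is relatively compact.

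\begin{lemma}\label{L:orbit}
$\Gamma$ acts on $\Lambda$ by M\"obius maps, and $|\gamma|\approx d(o,\gamma o)$ on $\Gamma$. In particular, $N$ is finite and $\bG$ is discrete and unbounded in $\Mob$.
\end{lemma}

\begin{proof}
Expanding $(\gamma x,\gamma y)_o=(x,y)_{\gamma^{-1}o}$ gives \eqref{E:mean} with
\[
\log\gamma'(x)=2(x,\gamma^{-1}o)_o-d(o,\gamma o).
\]
As $0\le(x,\gamma^{-1}o)_o\le d(o,\gamma o)$, we get $|\gamma|\le d(o,\gamma o)$. Fix $x_1\ne x_2$ in $\Lambda$. By hyperbolicity, $\min_i(x_i,\gamma^{-1}o)_o\le c$ for a constant $c$ independent of $\gamma$. Hence $|\gamma|\ge d(o,\gamma o)-2c$. The last assertion follows because $\Gamma$ is infinite and metrically proper.
\end{proof}

\subsection{Conformal measures and the Bowen--Margulis--Sullivan measure}
The \textbf{critical exponent} $\delta$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}$, and \textbf{divergence type} means divergence at $s=\delta$. Finite-index subgroups have the same exponent and are again of divergence type.

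The group $\Mob$ acts linearly on finite measures $\sigma$ on $\Lambda$ by
\[
(g\cdot\sigma)(gE)=\int_E (g')^{\delta}\,d\sigma .
\]
A nonzero positive measure is \textbf{conformal} for a subgroup if the subgroup fixes it under this action. The Patterson--Sullivan measure $\nu$ is conformal for $\Gamma$. It has full support by minimality.

\begin{theorem}[Uniqueness; \cite{Sullivan}, {\cite[Theorem 1.4.1]{DSU}}]\label{T:PS}
Let $\Gamma_1<\Isom(X)$ be non-elementary, metrically proper and of divergence type, with limit set $\Lambda$ and exponent $\delta$. Then any two conformal measures for $\Gamma_1$ are proportional.
\end{theorem}

In \cite{DSU} the conclusion is that any two such measures $\sigma_1,\sigma_2$ dominate positive multiples of each other. This gives the form above: if $c$ is maximal with $\sigma_1-c\sigma_2\ge0$, the difference is fixed by $\Gamma_1$ and dominates no positive multiple of $\sigma_2$, so it is zero.

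By the chain rule, $\Mob$ acts continuously on $Z=\Lambda^{(2)}\times\bbR$ by
\[
g(x,y,t)=\bigl(gx,gy,t+\tau_g(x,y)\bigr),\qquad \tau_g(x,y)=\tfrac12\log\frac{g'(x)}{g'(y)} .
\]
For $\Gamma$ this is the usual action defined by Busemann functions. Consider the Radon measures
\begin{equation}\label{E:BMS}
\mu=\rho^{-2\delta}\,\nu\otimes\nu\ \text{ on }\Lambda^{(2)},\qquad m=\mu\otimes dt\ \text{ on }Z .
\end{equation}
By \eqref{E:mean}, for $g\in\Mob$ and $c>0$,
\begin{equation}\label{E:scale}
g\cdot\nu=c\,\nu\quad\Longrightarrow\quad g_*m=c^2m .
\end{equation}
In particular $m$ is $\bG$-invariant. The action of $\bG$ on $Z$ is proper (Lemma~\ref{L:two}), and the \textbf{Bowen--Margulis--Sullivan measure} is the measure $\bar m$ on $\bG\backslash Z$ with
\begin{equation}\label{E:unfold}
\int_Z\varphi\,dm=\int_{\bG\backslash Z}\sum_{\gamma\in\bG}\varphi(\gamma\omega)\,d\bar m(\omega)
\end{equation}
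for all Borel $\varphi\ge0$. Our hypothesis is that its total mass $\|\bar m\|$ is finite. (Measuring a Borel set of orbit representatives instead can only increase the mass, so that convention is covered too.)

\subsection{Lie groups and arithmeticity}

\begin{theorem}[Gleason--Yamabe \cite{MZ}]\label{T:GY}
A connected locally compact group with no nontrivial compact normal subgroup is a Lie group.
\end{theorem}

\begin{theorem}[Margulis {\cite[Chapter IX]{Margulis}}]\label{T:Mar}
In a connected, center-free, noncompact simple Lie group, a lattice with dense commensurator is arithmetic.
\end{theorem}

As usual, a lattice in $\Isom(\bfH)$ is called arithmetic if its intersection with the identity component is.

\section{$\bG$ has finite covolume}\label{S:lattice}

We begin with the main estimate: the length of a M\"obius map can be computed from its derivative at two points that it keeps apart.

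\begin{lemma}\label{L:two}
If $g\in\Mob$ and $\rho(x,y),\rho(gx,gy)\ge\kappa>0$, then
\[
|\tau_g(x,y)|\le|g|\le|\tau_g(x,y)|+\log(4/\kappa^3).
\]
Consequently $\Mob$ acts properly on $Z$.
\end{lemma}

\begin{proof}
The first inequality is clear. By \eqref{E:mean}, the numbers $\log g'(x)$ and $\log g'(y)$ equal $\log q_g(x,y)\pm\tau_g(x,y)$, so their absolute values are at most $|\tau_g(x,y)|+\log(1/\kappa)$. Let $z\in\Lambda$. By the triangle inequality there are $v,w\in\{x,y\}$ with $\rho(z,v)\ge\kappa/2$ and $\rho(gz,gw)\ge\kappa/2$. Since $\rho\le1$, formula \eqref{E:mean} gives
\[
g'(z)g'(v)\le4/\kappa^2,\qquad g'(z)g'(w)\ge\kappa^2/4,
\]
and the second inequality follows.

If $(x,y,t)$ and $g(x,y,t)$ lie in a given compact subset of $Z$, then $\kappa$ can be chosen uniformly and $\tau_g(x,y)$ is bounded. So $|g|$ is bounded, which is properness.
\end{proof}

Let
\[
\widehat H=\{g\in\Mob:\ g_*m=\chi(g)\,m\text{ for some }\chi(g)>0\}.
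\]
For every $\varphi\in C_c(Z)$ the function $g\mapsto\int\varphi\circ g\,dm$ is continuous. Hence $\widehat H$ is a closed subgroup and $\chi$ is a continuous homomorphism, trivial on $\bG$.

\begin{theorem}\label{T:lattice}
$\bG$ is a lattice in every closed subgroup $L$ of $\widehat H$ that contains it.
\end{theorem}

\begin{proof}
Let $dg$ be a right Haar measure on $L$, and choose a Borel set $F$ with $L=\bigsqcup_{\gamma\in\bG}F\gamma$. Fix a compact $Q\subset Z$ with $m(Q)>0$. By Lemma~\ref{L:two}, the set $B=\{g\in L:gQ\cap Q\ne\emptyset\}$ is compact. For $\omega\in Z$, the set $\{g\in L:g\omega\in Q\}$ is contained in $Bg_0$ for each of its elements $g_0$, so its Haar measure is at most $\operatorname{vol}(B)$. By \eqref{E:unfold} and Fubini's theorem,
\begin{align*}
m(Q)\int_F\chi(g)\,dg&=\int_F\int_Z 1_Q(g\omega)\,dm(\omega)\,dg\\
&=\int_{\bG\backslash Z}\int_L1_Q(g\omega)\,dg\,d\bar m(\omega)\le\operatorname{vol}(B)\,\|\bar m\|<\infty .
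\end{align*}
Thus the right $\bG$-invariant measure $\chi(g)\,dg$ descends to a finite nonzero measure on $L/\bG$. Each left translation multiplies $\chi(g)\,dg$, and hence this measure, by a constant. Comparing total masses shows that the constant is $1$.
\end{proof}

\section{Structure of closed groups containing $\bG$}\label{S:structure}

No measures are used in this section. We first find fixed points, then use them to control normal subgroups.

\begin{lemma}\label{L:fixed}
Let $(g_n)$ be an unbounded sequence in $\Mob$. The elements $u\in\Mob$ for which $(g_nug_n^{-1})$ is bounded have a common fixed point in $\Lambda$.
\end{lemma}

\begin{proof}
Let $D=\operatorname{diam}\Lambda$. For $g\in\Mob$ and $z\in\Lambda$ there is $w$ with $\rho(gz,gw)\ge D/2$, so \eqref{E:mean} gives $\min g'\cdot\max g'\ge D^2/4$. Hence $\max g_n'$ is unbounded. Passing to a subsequence, choose $x_n\to x$ with $g_n'(x_n)\to\infty$.

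Suppose $b_n=g_nug_n^{-1}$ is bounded. The chain rule for $g_nu=b_ng_n$ gives
\[
g_n'(ux_n)=\frac{b_n'(g_nx_n)}{u'(x_n)}\,g_n'(x_n)\longrightarrow\infty .
\]
But $g_n'(x_n)\,g_n'(ux_n)\,\rho(x_n,ux_n)^2\le1$ by \eqref{E:mean}. Therefore $ux=x$.
\end{proof}

\begin{lemma}\label{L:normal}
Let $S<\Mob$ be a nontrivial subgroup normalized by $\bG$. Then
\begin{enumerate}
\item[(a)] $S$ has no fixed point in $\Lambda$;
\item[(b)] $\{sus^{-1}:s\in S\}$ is unbounded for every $u\ne1$ in $\Mob$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed set of $S$ is a proper closed $\bG$-invariant subset, so (a) follows from minimality.

For (b), suppose first that $S$ is unbounded. The elements $u$ whose $S$-conjugates are bounded form a subgroup normalized by $\bG$. This subgroup has a fixed point by Lemma~\ref{L:fixed}, so it is trivial by (a). Thus (b) holds for unbounded $S$, and in particular for $\bG$. An arbitrary $S$ contains all $\bG$-conjugates of some $u\neq1$, so it is unbounded too.
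\end{proof}

\begin{theorem}\label{T:structure}
Let $L<\Mob$ be a closed subgroup that contains $\bG$ and is not totally disconnected. Then $L$ is isomorphic to an open finite-index subgroup of $\Isom(\bfH)$ for a rank-one symmetric space $\bfH$ of noncompact type, and there are $p\in\bfH$ and $\lambda>0$ with
\[
d_\bfH(p,gp)\approx\lambda|g|\qquad\text{on }L.
\]
\end{theorem}

\begin{proof}
Let $G\ne1$ be the identity component of $L$. By Lemma~\ref{L:normal}(b) with $S=G$, the centralizer of $G$ in $L$ is trivial, and so is every compact normal subgroup of $G$. By Theorem~\ref{T:GY}, $G$ is a Lie group. If its solvable radical were nontrivial, the last nontrivial term of the derived series of the radical would be an abelian normal subgroup of $L$, contrary to Lemma~\ref{L:normal}(b). So $G$ is semisimple and center-free, without compact factors.

We recall the basic structure of such a group \cite{Helgason}. It has a Cartan decomposition $G=KAK$, where $K$ is compact, $A\cong\bbR^r$ is closed, and $r\ge1$ is the real rank. For $a\in A$, the operator $\operatorname{Ad}(a)$ is diagonalizable with positive eigenvalues. The symmetric space $\bfH=G/K$, with its Killing metric and base point $p=K$, has isometry group $\Aut(G)$, in which $G$ is open of finite index. Since $G$ has trivial centralizer, conjugation embeds $L$ in $\Aut(G)$. Hence $G$ has finite index in $L$, so it is open in $L$, and $L$ is an open subgroup of $\Isom(\bfH)$.

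Fix $a\in A\setminus\{1\}$ and set
\[
P^\pm=\{u\in G:\ (a^{\pm n}ua^{\mp n})_{n\ge0}\text{ is bounded}\}.
\]
By Lemma~\ref{L:fixed}, $P^\pm$ fixes a point $x^\pm\in\Lambda$. For each eigenvector $Y$ of $\operatorname{Ad}(a)$, the group $\exp(\bbR Y)$ lies in $P^+$ or in $P^-$. So $P^+$ and $P^-$ generate $G$, and Lemma~\ref{L:normal}(a) forces $x^+\ne x^-$.

The group $A\subset P^+\cap P^-$ fixes both points. Hence $\tau(b)=\tau_b(x^+,x^-)$ is a continuous homomorphism $A\to\bbR$, and Lemma~\ref{L:two} gives
\[
|b|\approx|\tau(b)|\qquad\text{on }A .
\]
The kernel of $\tau$ is therefore a compact subgroup of $\bbR^r$, hence trivial. So $r=1$, and $G$ is simple of rank one.

Now $b\mapsto bp$ parametrizes a geodesic at constant speed, so there is $\lambda>0$ with $d_\bfH(p,bp)=\lambda|\tau(b)|\approx\lambda|b|$ on $A$. Every $g\in L$ has the form $k_1bk_2$ with $b\in A$ and $k_1,k_2$ in a fixed compact subset of $L$. Replacing $g$ by $b$ changes both $|g|$ and $d_\bfH(p,gp)$ by a bounded amount, so the estimate holds on $L$.
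\end{proof}

\section{Proofs of Theorems~\ref{T:A} and~\ref{T:B}}\label{S:proofs}

It remains to place $\GeCom$ inside $\widehat H$. Let $\phi:\Gamma_1\to\Gamma_2$ represent an element of $\GeCom$. It changes Gromov products of orbit points by a bounded amount, and $\Gamma_1$ and $\Gamma_2$ both have limit set $\Lambda$. So
\[
\partial\phi\bigl(\lim\gamma_no\bigr)=\lim\phi(\gamma_n)o\qquad(\gamma_n\in\Gamma_1)
\]
defines a bi-Lipschitz homeomorphism of $(\Lambda,\rho)$, and
\begin{equation}\label{E:equiv}
\partial\phi\circ\gamma=\phi(\gamma)\circ\partial\phi\qquad(\gamma\in\Gamma_1).
\end{equation}
Restricting $\phi$ to a finite-index subgroup does not change $\partial\phi$. We obtain a homomorphism $\partial:\GeCom\to\Homeo(\Lambda)$, which sends conjugation by $\gamma\in\Gamma$ to the action of $\gamma$.

\begin{lemma}\label{L:mobius}
The map $f=\partial\phi$ is M\"obius.
\end{lemma}

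\begin{proof}
The continuous function $q=q_f$ lies between two positive constants. By \eqref{E:mean} and \eqref{E:equiv}, for $\gamma\in\Gamma_1$,
\begin{equation}\label{E:q}
q(\gamma x,\gamma y)^2=c_\gamma(x)\,c_\gamma(y)\,q(x,y)^2,\qquad c_\gamma(x)=\frac{\phi(\gamma)'(fx)}{\gamma'(x)} .
\end{equation}
Let $q^+(x)$ and $q^-(x)$ be the upper and lower limits of $q(y,z)$ as $(y,z)\to(x,x)$ with $y\ne z$. Then $q^+$ is upper semicontinuous and $q^-$ is lower semicontinuous. Since $c_\gamma$ is continuous, \eqref{E:q} gives $q^\pm(\gamma x)=c_\gamma(x)q^\pm(x)$. Thus $q^+/q^-$ is upper semicontinuous and $\Gamma_1$-invariant. It attains its maximum on a nonempty closed invariant set, so it is constant by minimality. Hence $q^+$ is also lower semicontinuous, and therefore continuous.

It follows that
\[
R(x,y)=\frac{q(x,y)^2}{q^+(x)\,q^+(y)}
\]
is a continuous, symmetric, $\Gamma_1$-invariant function on $\Lambda^{(2)}$. The set of $y$ for which $R(\cdot,y)$ is constant on $\Lambda\setminus\{y\}$ is closed and $\Gamma_1$-invariant. It is nonempty, because for hyperbolic $\gamma\in\Gamma_1$ and $x\neq\gamma^-$,
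\[
R(x,\gamma^-)=\lim_{n\to\infty}R(\gamma^nx,\gamma^-)=R(\gamma^+,\gamma^-).
\]
By minimality this set is $\Lambda$, and by symmetry $R$ is constant. So $f$ satisfies \eqref{E:mean} with $f'=\sqrt R\,q^+$.
\end{proof}

\begin{lemma}\label{L:comm}
The homomorphism $\partial$ is injective. Its image lies in $\widehat H$ and commensurates $\bG$.
\end{lemma}

\begin{proof}
If $\partial\phi$ is the identity, then $\phi(\gamma)\gamma^{-1}\in N$ for all $\gamma\in\Gamma_1$ by \eqref{E:equiv}. The fibers of the map $\gamma\mapsto\phi(\gamma)\gamma^{-1}$ are the left cosets of the subgroup $\{\gamma:\phi(\gamma)=\gamma\}$. Since $N$ is finite, this subgroup has finite index, and $[\phi]=1$.

In general, \eqref{E:equiv} says that $f=\partial\phi$ conjugates the image of $\Gamma_1$ in $\bG$ onto that of $\Gamma_2$. So $f$ commensurates $\bG$. By Lemma~\ref{L:mobius} the measure $f\cdot\nu$ is defined, and it is conformal for $\Gamma_2$ because $\nu$ is conformal for $\Gamma_1$. Since $\nu$ is also conformal for $\Gamma_2$, Theorem~\ref{T:PS} gives $f\cdot\nu=c\,\nu$ for some $c>0$. By \eqref{E:scale}, $f\in\widehat H$.
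\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
The group $N$ is finite by Lemma~\ref{L:orbit}. Let $C=\partial(\GeCom)$ and let $L$ be its closure in $\widehat H$. By Lemma~\ref{L:comm},
\[
\bG\subset C\subset\Com_L(\bG),\qquad[C:\bG]=[\GeCom:\Gamma]=\infty,
\]
where $\Com_L(\bG)$ is the commensurator of $\bG$ in $L$. By Theorem~\ref{T:lattice}, $\bG$ is a lattice in $L$. As it has infinite index, $L$ is not discrete. If $L$ is totally disconnected, we are in case (1).

Otherwise Theorem~\ref{T:structure} makes $L$ an open finite-index subgroup of $\Isom(\bfH)$ with $\bfH$ of rank one, so $\bG$ is a lattice in $\Isom(\bfH)$. The identity component $G$ is open in $L$. Hence $C\cap G$ is dense in $G$, and it commensurates the lattice $\bG\cap G$. By Theorem~\ref{T:Mar}, $\bG$ is arithmetic. Finally, Theorem~\ref{T:structure} and Lemma~\ref{L:orbit} give
\[
d_\bfH(p,\gamma p)\approx\lambda|\gamma|\approx\lambda\,d(o,\gamma o)\qquad\text{on }\Gamma,
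\]
and taking $\gamma=\gamma_1^{-1}\gamma_2$ yields \eqref{E:rough}.
\qed

\subsection{Proof of Theorem~\ref{T:B}}
We first check that $H\subset\widehat H$, by an argument that goes back to Sullivan and is also used in \cite{Hao}. Let $f\in H$ and $\sigma=(f^{-1})_*\nu$. Invariance of $\mu$ means that $\sigma\otimes\sigma=q_f^{2\delta}\,\nu\otimes\nu$ on $\Lambda^{(2)}$. Computing the density of $\sigma^{\otimes4}$ on $\Lambda^{(4)}$ with two different pairings of the coordinates gives \eqref{E:cross} almost everywhere for $\nu^{\otimes4}$. Since $q_f$ is continuous and $\nu$ has full support, \eqref{E:cross} holds everywhere. So $f$ is M\"obius, and it preserves $m=\mu\otimes dt$.

Thus $\bG$ has infinite index in $L=\widehat H$. It is a lattice in $L$ by Theorem~\ref{T:lattice}, so $L$ is not discrete. If $L$ is totally disconnected, we are in case (1). Otherwise Theorem~\ref{T:structure} and Lemma~\ref{L:orbit} give case (2), as in the preceding proof.
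\qed

\end{document}
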